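\documentclass[prb, twocolumn]{revtex4}
\usepackage{amsmath}

\begin{document}

\title{Domain walls and the phonon anomaly at the charge ordering transition in \textit{1T}-TaS$_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The 208~cm$^{-1}$ infrared-active phonon of \textit{1T}-TaS$_2$ softens and narrows at the 180~K transition, an effect which has been ascribed to a change of the lattice. We determine which anomalies can result instead from the disappearance of the domain walls, with all force constants fixed. For walls of any geometry and of nonnegative real permittivity, the possible resonances fill an explicit region in which both the frequency and the linewidth exceed their commensurate values. These are the two signs observed in the hysteresis loop. For a single narrow line we obtain a necessary and sufficient criterion which contains only measurable quantities. For uniform walls perpendicular to the layers the shift and broadening follow from the oscillator strengths and backgrounds without any adjustable parameter. We also derive a sharp limit on the softening caused by a transfer of electronic damping across the gap. The results provide a quantitative test of whether the anomaly is intrinsic.
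\end{abstract}

\maketitle

\section{Introduction}

\subsection{Charge order in \textit{1T}-TaS$_2$}

The layered compound \textit{1T}-TaS$_2$ passes through several charge density wave phases on cooling.\cite{Wilson75} Below 350~K it is nearly commensurate (NC). In this phase commensurate domains, several nanometers across, form a hexagonal array and are separated by walls.\cite{Wu90} Near 180~K the walls disappear and the crystal enters the commensurate (C) phase, which survives on warming to about 220~K.

Gasparov et al.\cite{Gasparov02} found that one infrared-active phonon behaves anomalously at this transition. It lies at 208~cm$^{-1}$ at 200~K and at 205~cm$^{-1}$ at 30~K. Inside the hysteresis loop its frequency and its width are both larger on the cooling branch. The other modes show no such effect beyond about 1~cm$^{-1}$. These authors suggested that the mode responds to the bulging of the sulphur layers\cite{Fazekas79} and may couple to the 800~cm$^{-1}$ gap, and they left the theory open.

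Since then the zone-center phonons of the C phase have been calculated,\cite{Albertini16} and its gap has been attributed to interlayer dimerization.\cite{Tiwari25} The coexistence of phases at the transition has been imaged\cite{Frenzel18} and described with a Bruggeman model.\cite{Tiwari26} The work closest to ours is that of Velebit and co-workers,\cite{Velebit15} who treated the NC phase as a nanometer-scale composite, applied effective medium theory to it, and discussed its asymmetric phonon lines. We take the composite picture from them.

An effective medium fit presupposes a particular microstructure, so its failure would not show that an anomaly is intrinsic. To our knowledge, no earlier work determines which phonon anomalies a domain structure can produce and which it cannot.

In this report we solve that problem for the position of the resonances and for the full shape of a single line. The work is analytical. The oscillator strengths needed to complete the test are not listed in Ref.~\onlinecite{Gasparov02}, and we do not claim to have settled which mechanism dominates in the crystal.

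\subsection{Depolarization fields and optical phonons}

A polar vibration confined to a domain deposits charge on its boundary, and the field of this charge adds to the restoring force. The effect is familiar in small particles\cite{Frohlich49,Fuchs75} and in ceramics.\cite{Petzelt05} A conducting wall screens the charge with a delay and therefore also damps the vibration.

For two uniform components the effect is described by the spectral representation of Bergman and Milton.\cite{Bergman78,Milton81,Golden83} The walls of the NC phase, however, are diffuse, may be anisotropic, and may contain weak links. We therefore allow their properties to vary arbitrarily in Secs.~\ref{sec:region} and \ref{sec:line}, and use the two-component theory only in Sec.~\ref{sec:uniform} and its applications. The positivity arguments and lamination rules that we employ are standard,\cite{Milton02} and the location of natural frequencies from energy forms is an old method of circuit theory.\cite{Desoer60}

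\section{Theoretical}

Near one phonon we write the in-plane dielectric function of the C phase as
\begin{gather}
\epsilon_C=\epsilon_a+\frac{S}{L},\qquad
\epsilon_a=\epsilon_d+\frac{4\pi i\sigma_d}{\omega},\label{eq:C}\\
L=\omega_0^2-\omega^2-i\gamma\omega .\nonumber
\end{gather}
Here $S$ is the oscillator strength, $\sigma_d$ is the residual conductivity, and $\epsilon_d$ includes the tails of the other modes. All constants are positive and $\gamma<2\omega_0$. Single and double primes denote real and imaginary parts.

By a \emph{texture} we mean a local dielectric tensor
\begin{equation}
\hat\epsilon(\mathbf r,\omega)=\epsilon_C(\omega)P(\mathbf r)+A(\mathbf r)+\frac{i}{\omega}B(\mathbf r).
\label{eq:local}
\end{equation}
The matrix $P$ projects on the plane of the layers inside the domains and vanishes in the walls. The matrices $A$ and $B$ describe the walls and the $c$-axis response. They are real, symmetric, bounded and positive semidefinite, and $P+A+B/\omega_0$ is uniformly positive definite. The texture is periodic, with a cell of any complexity which is small compared with the wavelength in the crystal.

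Equation~(\ref{eq:local}) expresses the hypothesis to be tested: the phonon inside a domain is that of the C phase, and the walls act on it only through the electric field. The condition $A\ge0$ is a physical restriction. It covers overdamped conduction but excludes walls with a negative real permittivity.

The local field $\mathbf E=\hat{\mathbf x}+\nabla\phi$, with $\phi$ periodic, obeys $\nabla\cdot\hat\epsilon\mathbf E=0$. The measured dielectric function is the cell average $\epsilon_{NC}=\langle\hat{\mathbf x}\cdot\hat\epsilon\mathbf E\rangle$. Integration by parts gives $\langle\nabla\phi^*\cdot\hat\epsilon\mathbf E\rangle=0$, and hence
\begin{equation}
\epsilon_{NC}=\epsilon_C\langle\mathbf E^*P\mathbf E\rangle
+\langle\mathbf E^*A\mathbf E\rangle
+\frac{i}{\omega}\langle\mathbf E^*B\mathbf E\rangle .
\label{eq:energy}
\end{equation}
The three averages are nonnegative.

Suppose that the numbers $\epsilon_C$, $1$ and $i/\omega$ lie in one open half-plane bounded by a line through the origin. Then ${\rm Re}(\zeta\hat\epsilon)$ is uniformly positive definite for some complex $\zeta$. By the Lax-Milgram theorem the field problem has a unique solution, which depends analytically on the three numbers. We call this the \emph{half-plane condition}.

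\section{RESULTS AND DISCUSSION}

\subsection{Frequency and linewidth of the infrared-active phonons}
\label{sec:region}

A resonance is a singularity of $\epsilon_{NC}$ at a complex frequency with ${\rm Re}\,\omega\ne0$. We assign to it the real Lorentz parameters $\Omega$ and $\Gamma$ for which $\Omega^2-\omega^2-i\Gamma\omega=0$, and put
\begin{gather*}
\Delta=\Omega^2-\omega_0^2,\qquad \delta\gamma=\Gamma-\gamma,\\
Q=\Delta^2-\gamma\Delta\,\delta\gamma+\omega_0^2\,\delta\gamma^2 .
\end{gather*}
The form $Q$ is positive definite. Our first result is that \emph{every displaced resonance of every texture satisfies}
\begin{equation}
\epsilon_d\,Q\le S\Delta,\qquad
4\pi\sigma_d\,Q\le S\Omega^2\,\delta\gamma ,
\label{eq:region}
\end{equation}
\emph{and no smaller closed region has this property.} In particular, $\Delta>0$ and $\delta\gamma>0$. The line need not be weak or narrow.

To prove this, set $s=-i\omega$. This number is not real, and $s^2+\Gamma s+\Omega^2=0$ implies $s+s^*=-\Gamma$ and $s^*=\Omega^2/s$. It follows that $L=-\Delta-\delta\gamma\,s$ and $|L|^2=Q$. Using $1/L=L^*/Q$ in Eq.~(\ref{eq:C}), we obtain $\epsilon_C=a+b/s$ with the real coefficients
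\[
a=\epsilon_d-\frac{S\Delta}{Q},\qquad
b=4\pi\sigma_d-\frac{S\Omega^2\delta\gamma}{Q}.
\]
The numbers $1$ and $1/s=i/\omega$ form a real basis of the complex plane. If $a>0$, take the real linear functional which has the values $1$ and $\eta$ on this basis. For small $\eta>0$ it is also positive on $\epsilon_C$. The half-plane condition then holds and there is no singularity. The same argument applies if $b>0$. A resonance therefore requires $a\le0$ and $b\le0$, which is Eq.~(\ref{eq:region}).

Conversely, let $a,b\le0$, not both zero. Alternate equally thick slabs, normal to $x$, of the C phase and of a wall with permittivity $m(\omega)=-a-ib/\omega$. The response $2\epsilon_Cm/(\epsilon_C+m)$ has a pole at the prescribed frequency. The point $a=b=0$ is a limit of such poles. This completes the proof.

For small shifts $\delta\omega=\Omega-\omega_0$ and $\gamma\ll\omega_0$, the first inequality becomes a semicircle,
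\begin{equation}
\delta\omega^2+\Bigl(\frac{\delta\gamma}{2}\Bigr)^2\le
\frac{S}{2\omega_0\epsilon_d}\,\delta\omega ,\qquad \delta\gamma>0 .
\label{eq:semi}
\end{equation}
Its diameter is the longitudinal-transverse splitting of the mode. Thus no texture can shift or broaden a weak line appreciably. This agrees with the fact that the anomalous mode is one of the two most intense in the spectrum.\cite{Gasparov02}

The frequencies 205 and 208~cm$^{-1}$ refer to different temperatures, but we shall take their difference as representative of the anomaly. It corresponds to $\Delta=1239$~cm$^{-2}$. Equation~(\ref{eq:region}) then requires $S/\omega_0^2$ to be at least about $0.03\,\epsilon_d$.

\subsection{A complete criterion for a single line}
\label{sec:line}

A measurement gives the strength, asymmetry and background of a line as well as its position and width. Together they allow a much stronger test.

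From now on we work in the narrow-line limit, in which $\epsilon_a$ and $iB/\omega$ are evaluated at $\omega_0$ and only $L$ varies across the line. Any smooth dispersion of the walls is then allowed. Let the spectrum of the NC phase have the form
\begin{equation}
\epsilon_{NC}=\epsilon_b+\frac{W}{L+\Sigma},\qquad
\Sigma=\Delta-i\omega_0\,\delta\gamma ,
\label{eq:NC}
\end{equation}
with $W,\Sigma\ne0$. A positive $W$ gives a Lorentzian line, and a complex $W$ gives a Fano line.\cite{Fano61} From the parameters of the two spectra we form the matrix
\begin{equation}
M=\begin{pmatrix}p&q\\ q&\lambda\end{pmatrix}
=\begin{pmatrix}\epsilon_b+W/\Sigma&\sqrt{SW}/\Sigma\\
\sqrt{SW}/\Sigma&S/\Sigma-\epsilon_a\end{pmatrix}.
\label{eq:M}
\end{equation}
Our main result is that \emph{textures can reproduce the line (\ref{eq:NC}) to arbitrary accuracy if and only if the real and imaginary parts of $M$ are both positive semidefinite,}
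\begin{equation}
M'\ge0,\qquad M''\ge0 .
\label{eq:crit}
\end{equation}
\emph{The criterion is unchanged if the texture is required to be optically isotropic in the plane.} The sign of the square root is immaterial.

For a given texture, $\epsilon_{NC}$ is a function $F(u)$ of the single variable $u=\epsilon_C$. The substitution $L=S/(u-\epsilon_a)$ turns Eq.~(\ref{eq:NC}) into
\begin{equation}
F_0(u)=p-\frac{q^2}{u+\lambda}.
\label{eq:F0}
\end{equation}

We first show that Eq.~(\ref{eq:crit}) is necessary. The half-plane condition holds both for $u'>0$ and for $u''>0$, so $F$ is analytic in the union of these half-planes. By Eq.~(\ref{eq:energy}), ${\rm Re}\,F\ge0$ in the first and ${\rm Im}\,F\ge0$ in the second.

Let a sequence of such functions converge to $F_0$ on an interval of real frequencies, that is, on an arc in $u''>0$. Analytic functions with values in a half-plane form a normal family. By Vitali's theorem the sequence converges to $F_0$ throughout $u''>0$, and then throughout $u'>0$, because the two half-planes overlap. Thus $F_0$ has both positivity properties. Its pole lies in neither half-plane, so $\lambda',\lambda''\ge0$.

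When $u$ runs along the line $u'=\eta>0$, the point $1/(u+\lambda)$ traces a circle whose center and radius both equal $1/[2(\eta+\lambda')]$. Hence
\[
0\le\inf_{u'=\eta}{\rm Re}\,F_0
=p'-\frac{{\rm Re}(q^2)+|q|^2}{2(\eta+\lambda')}
=p'-\frac{q'^2}{\eta+\lambda'} .
\]
This gives $p'\ge0$ and, as $\eta\to0$, $p'\lambda'\ge q'^2$. Therefore $M'\ge0$. The function $F_0(iu)/i$ has the form (\ref{eq:F0}) with $M$ replaced by $M/i$, so the same argument gives $M''\ge0$.

To show that Eq.~(\ref{eq:crit}) is sufficient we construct a texture. Take a wall material with the in-plane tensor
\[
N=\begin{pmatrix}8p&2q\\2q&\lambda/2\end{pmatrix}.
\]
It is admissible because $N=TMT$ with the real matrix $T={\rm diag}(2\sqrt2,1/\sqrt2)$. Take also a spacer of small permittivity $\eta>0$, and add $\eta$ to the diagonal of $N$. All materials have $c$ as a principal axis. We laminate five times, in equal proportions and on successively larger scales, and quote the in-plane tensors for $\eta\to0$.

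\begin{enumerate}
\item Alternate the C phase and the spacer, with normal $x$. The result is ${\rm diag}(0,u/2)$.

\item Alternate this material and $N$, with normal $y$. For a mean field $\hat{\mathbf x}$ the field is $(1,v)$ in the wall and $(1,-v)$ elsewhere. Continuity of $D_y$ gives $2q+\lambda v/2=-uv/2$, or $v=-4q/(u+\lambda)$. The mean value of $D_x$ is $(8p+2qv)/2=4F_0$.

\item Alternate the result and its mirror image under $y\to-y$, with normal $x$. The uniform field $\hat{\mathbf x}$ satisfies the boundary conditions, and the two values of $D_y$ cancel. The tensor is now diagonal, with $xx$ element $4F_0$.

\item Alternate the result and the spacer, with normal $y$. This gives ${\rm diag}(2F_0,0)$.

\item Stack along $c$ three copies rotated by $120^\circ$. Their in-plane tensors are averaged, which gives $F_0$ times the unit matrix.
\end{enumerate}

For $\eta>0$ such a laminate is a limit of periodic textures.\cite{Milton02} The limit $\eta\to0$ is regular at real frequencies. Indeed, $u+\lambda\ne0$ there, and by Eq.~(\ref{eq:energy}) all diagonal elements lie in a fixed sector of angle less than $\pi$ containing the positive axis. Their harmonic means with $\eta$ are therefore $O(\eta)$. This completes the proof.

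The laminate is not a model of the NC phase. It shows that no further condition holds for all textures. The proof of necessity uses only positivity, so it remains valid when $A$ and $B$ are bounded nonlocal operators. This matters for walls which are only a few lattice constants wide.

For a Lorentzian line the criterion is especially simple. With $W>0$ and $\xi={\rm Re}(1/\Sigma)=\Delta/|\Sigma|^2$ we have
\[
\lambda'=S\xi-\epsilon_a',\qquad
\det M'=\epsilon_b'\lambda'-\xi W\epsilon_a' ,
\]
and similarly for $M''$. Equation~(\ref{eq:crit}) is thus equivalent to the positivity of $\Delta$, $\delta\gamma$, $\epsilon_b'$ and $\epsilon_b''$, together with
\begin{align}
\Delta^2+\omega_0^2\delta\gamma^2&\le
\Delta\left(\frac{S}{\epsilon_a'}-\frac{W}{\epsilon_b'}\right),\label{eq:lor1}\\
\Delta^2+\omega_0^2\delta\gamma^2&\le
\omega_0\delta\gamma\left(\frac{S}{\epsilon_a''}-\frac{W}{\epsilon_b''}\right).\label{eq:lor2}
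\end{align}
In Eq.~(\ref{eq:semi}) the available shift was the whole longitudinal-transverse splitting. In Eq.~(\ref{eq:lor1}) it is only the amount by which the splitting decreases between the C and NC phases.

\subsection{Uniform walls and the asymmetry of the line}
\label{sec:uniform}

Suppose now that the walls run parallel to $c$ and have a single in-plane permittivity $m$. Their pattern in the plane is arbitrary. This idealization neglects the staggering of domains between layers, but it turns the inequalities into equalities.

The spectral representation\cite{Bergman78,Milton81,Golden83} states that
\begin{equation}
F(u)=\int_{[0,\infty]}\frac{(1+\kappa)\,m\,u}{u+\kappa m}\,d\nu(\kappa),
\label{eq:BM}
\end{equation}
where $\nu$ is a probability measure which depends only on the geometry. The area fraction of the domains is $f=\int\kappa(1+\kappa)^{-1}d\nu$.

Write $W=|W|e^{2i\varphi}$. If the two backgrounds have different loss angles, \emph{a single line must satisfy}
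\begin{equation}
\Sigma=e^{i\varphi}\sin\varphi\;
\frac{S\epsilon_b^*-|W|\epsilon_a^*}{{\rm Im}(\epsilon_a^*\epsilon_b)} .
\label{eq:fano}
\end{equation}
\emph{If the pattern is optically isotropic, as a hexagonal one is, a single line must satisfy}
\begin{equation}
\Sigma=\frac{S-W}{\epsilon_a+\epsilon_b}.
\label{eq:iso}
\end{equation}
Each formula gives both the shift and the broadening. Neither contains the shape of the domains, their area fraction, or the conductivity of the walls.

For the proof, note that Eqs.~(\ref{eq:BM}) and (\ref{eq:F0}) agree only if $\nu$ has a weight $r>0$ at one finite $\kappa>0$ and the remaining weight at $\kappa=0$. Then, with a choice of the sign of $q$,
\begin{equation}
p=(1+r\kappa)m,\quad q=\sqrt{r\kappa(1+\kappa)}\,m,\quad \lambda=\kappa m .
\label{eq:pql}
\end{equation}
These three numbers have the same phase. Let $X=\Sigma e^{-i\varphi}$. By Eq.~(\ref{eq:M}) $qX$ is real, so $pX$ and $\lambda X$ are real too. This means that
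\[
{\rm Im}(\epsilon_bX)=-|W|\sin\varphi,\qquad
{\rm Im}(\epsilon_aX)=-S\sin\varphi .
\]
The unique solution of these two real linear equations is Eq.~(\ref{eq:fano}).

For an isotropic planar pattern, Keller's duality theorem\cite{Keller64,Milton02} gives $F(u)F(m^2/u)=m^2$. The limit $u\to0$ yields $(1-r)(1+r\kappa)=1$, or $1+r\kappa=\kappa$. Hence $p=\lambda$, which by Eq.~(\ref{eq:M}) is Eq.~(\ref{eq:iso}). The response in this case has the known Maxwell Garnett form, realized exactly by an assemblage of coated disks,\cite{Milton02}
\begin{equation}
F(u)=m\,\frac{m+\kappa u}{\kappa m+u},\qquad \kappa=\frac{1+f}{1-f}.
\label{eq:MG}
\end{equation}

Equation~(\ref{eq:fano}) shows that a displaced line cannot be symmetric. This conclusion does not require a single pole. For any line shape, define $\epsilon_b$, $W$ and $\Sigma$ from the wings by
\[
F(\epsilon_a+S/L)=\epsilon_b+W/L-W\Sigma/L^2+\dots ,
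\]
which agrees with Eq.~(\ref{eq:NC}). Assume that the NC background has the larger loss angle, and let $\alpha=\arg m-\arg\epsilon_a$. By Eq.~(\ref{eq:energy}), $\epsilon_b$ is a nonnegative combination of $\epsilon_a$ and $m$. Thus $\alpha$ lies between measurable limits,
\[
0<\arg\epsilon_b-\arg\epsilon_a\le\alpha\le\pi/2-\arg\epsilon_a<\pi/2 .
\]
We then have, \emph{for every pattern and every line shape,}
\begin{equation}
{\rm Im}\,W\ \ge\ \frac{|\epsilon_a|\sin2\alpha}{S}\,|W\Sigma| .
\label{eq:asym}
\end{equation}

Indeed, differentiation of Eq.~(\ref{eq:BM}) gives
\[
W=\int e^{2i\psi}dw,\qquad
W\Sigma=\int\frac{S\,e^{2i\psi}}{\epsilon_a+\kappa m}\,dw .
\]
Here $dw=S\kappa(1+\kappa)|m|^2|\epsilon_a+\kappa m|^{-2}d\nu$ is a positive measure, and $\psi=\arg m-\arg(\epsilon_a+\kappa m)$ lies in $[0,\alpha]$. The component of $\epsilon_a+\kappa m$ perpendicular to $m$ does not depend on $\kappa$, so $|\epsilon_a+\kappa m|\sin\psi=|\epsilon_a|\sin\alpha$. Therefore
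\[
|W\Sigma|\le\frac{S}{|\epsilon_a|\sin\alpha}\int\sin\psi\,dw .
\]
Since $\sin\psi\le\sin2\psi/(2\cos\alpha)$, Eq.~(\ref{eq:asym}) follows.

The sign of the asymmetry is thus fixed. Uniform walls which displace the line must add absorption on its low frequency side and remove absorption on its high frequency side.

\subsection{The hysteresis and the dc conductivity}

At one temperature inside the loop, the cooling branch contains the wall network and the warming branch does not. By Eq.~(\ref{eq:region}), any resonance displaced by the walls has the higher frequency and the larger width on the cooling branch. Both signs are those reported by Gasparov et al.\cite{Gasparov02} They hold for every texture, including a partly transformed crystal. The observed signs and hysteresis are therefore not, by themselves, evidence for a change of the force constants.

The magnitude of the anomaly is more restrictive. Consider a single line and the isotropic pattern of Sec.~\ref{sec:uniform}, with $m=\epsilon_w+4\pi i\sigma_w/\omega$. Since $\nu$ depends only on the geometry, Eq.~(\ref{eq:MG}) also holds at zero frequency, where it gives
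\begin{equation}
\sigma_{NC}=\sigma_w\,\frac{\sigma_w+\kappa\sigma_d}{\kappa\sigma_w+\sigma_d}.
\label{eq:dc}
\end{equation}
Equations~(\ref{eq:M}) and (\ref{eq:pql}) give $\Sigma=S/(\epsilon_a+\kappa m)$. With $\epsilon_t=\epsilon_d+\kappa\epsilon_w$ and $\beta=4\pi(\sigma_d+\kappa\sigma_w)$ this reads
\begin{equation}
\Delta=\frac{S\epsilon_t\omega_0^2}{\epsilon_t^2\omega_0^2+\beta^2},\qquad
\delta\gamma=\frac{S\beta}{\epsilon_t^2\omega_0^2+\beta^2}.
\label{eq:modes}
\end{equation}
The denominator is at least $2\epsilon_t\omega_0\beta$. Whatever the real permittivities may be, we obtain
\begin{equation}
S\ge 2\beta\Delta/\omega_0 .
\label{eq:Smin}
\end{equation}

The reported low frequency conductivities on the two branches are about 250 and 50~$\Omega^{-1}$cm$^{-1}$.\cite{Gasparov02} In these units Eq.~(\ref{eq:dc}) gives $\sigma_w=100\,(\kappa+\sqrt{\kappa^2+1.25})$, and $4\pi\sigma$ equals $60\sigma$ in cm$^{-1}$. The resulting thresholds are listed in Table~\ref{tab:S}.

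We also express them as the Ta Born charge $Z$ which would give the same strength to a rigid vibration of Ta against S. For a volume $V=57.7$~\AA$^3$ per formula unit and a reduced mass $\mu=47.3$~amu, that strength is $4\pi Z^2e^2/V\mu$, or $1.80\times10^4Z^2$~cm$^{-2}$.

\begin{table}
\caption{Smallest oscillator strength for which an isotropic pattern of uniform walls can move a single line from 205 to 208~cm$^{-1}$, from Eqs.~(\ref{eq:dc}) and (\ref{eq:Smin}).}
\label{tab:S}
\begin{ruledtabular}
\begin{tabular}{cccc}
$f$ & $\sigma_w$ [$\Omega^{-1}$cm$^{-1}$] & $S$ [cm$^{-2}$] & $Z$\\
\hline
$\to0$ & 250 & $2.2\times10^5$ & 3.5\\
0.25 & 370 & $4.8\times10^5$ & 5.2\\
0.50 & 620 & $1.4\times10^6$ & 8.8\\
0.75 & 1410 & $7.2\times10^6$ & 20\\
\end{tabular}
\end{ruledtabular}
\end{table}

Born charges between about 3.5 and 5.5 have been reported for the related compound \textit{1T}-HfS$_2$.\cite{Neal21} If the domains fill half of the plane or more, this model needs a considerably larger charge, concentrated in one mode. Uniform walls are therefore unlikely to account for the whole anomaly. This estimate does not exclude walls with weak links, to which Eq.~(\ref{eq:crit}) applies.

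Equation~(\ref{eq:modes}) also bears on the other intense line, at 54~cm$^{-1}$. When conduction dominates, $\beta\gg\epsilon_t\omega_0$, the shift $\delta\omega$ is proportional to $S\epsilon_t\omega_0$ and is suppressed at low frequency. The broadening $S/\beta$ is not suppressed. The absence of a linewidth hysteresis at 54~cm$^{-1}$ then requires this mode to have a small integrated strength.

\subsection{The intrinsic shift and coupling to the gap}

The same results separate the two contributions when both are present. Let the oscillator inside the domains differ from that of the C phase by a self-energy $\Sigma_0$, with $S$ and $\epsilon_a$ unchanged. Sections~\ref{sec:line} and \ref{sec:uniform} then apply to $\Sigma-\Sigma_0$. For a Lorentzian line and an arbitrary texture, Eq.~(\ref{eq:lor1}) gives
\begin{equation}
\Delta-\left(\frac{S}{\epsilon_a'}-\frac{W}{\epsilon_b'}\right)\le\Sigma_0'\le\Delta .
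\label{eq:intr}
\end{equation}
For a single line and an isotropic pattern of uniform walls, the intrinsic part is determined completely:
\begin{equation}
\Sigma_0=\Sigma-\frac{S-W}{\epsilon_a+\epsilon_b}.
\label{eq:intr2}
\end{equation}

Gasparov et al.\ compared the anomaly with the softening of a phonon lying below a superconducting gap. In the theory of that effect,\cite{Zeyher90} the gap transfers the electronic excitations which damp the phonon to higher frequency. We can bound the shift produced by such a transfer.

Let $g(y)$ be the electronic damping rate at frequency $y$ before the gap $G>\omega_0$ opens, minus the rate after it opens. We assume that $g$ is smooth, nonnegative and nondecreasing below $G$, as for a metal or a pseudogap, and nonpositive above $G$. We also assume $\int_0^\infty g\,dy=0$, which means that the static force constant does not change. To first order in the self-energy, the intrinsic shift $\delta\omega_0=\Sigma_0'/2\omega_0$ and the change of width $\delta\gamma_0=g(\omega_0)$ then satisfy
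\begin{equation}
\delta\omega_0\le\frac{\delta\gamma_0}{\pi}
\left[{\rm artanh}\,t+\frac{t}{1-t^2}\right],\qquad t=\frac{\omega_0}{G}.
\label{eq:gap}
\end{equation}

To see this, start from the Kramers-Kronig relation
\[
\Sigma_0'=\frac{2\omega_0^2}{\pi}\,\mathcal P\!\!\int_0^\infty\frac{g(y)\,dy}{\omega_0^2-y^2}.
\]
The part of the integral above $G$ is at most $(G^2-\omega_0^2)^{-1}\int_0^Gg\,dy$. The whole integral is therefore at most $\mathcal P\!\int_0^Ggk\,dy$, where
\[
k(y)=\frac1{\omega_0^2-y^2}+\frac1{G^2-\omega_0^2}.
\]
This kernel is positive below $\omega_0$ and negative between $\omega_0$ and $G$. Hence $[g(y)-g(\omega_0)]k(y)\le0$, and replacing $g(y)$ by $g(\omega_0)$ can only increase the integral. Integration of $k$ gives Eq.~(\ref{eq:gap}). Equality is approached when $g$ is constant below $G$ and all of the removed weight is placed at the gap edge.

For $G=800$~cm$^{-1}$ the bound is $\delta\omega_0\le0.171\,\delta\gamma_0$. A softening of 3~cm$^{-1}$ by this mechanism would have to be accompanied by a narrowing of more than 17~cm$^{-1}$. A static change of the force constants, such as the proposed bulging of the sulphur layers, is not subject to this limit.

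\section{Conclusions}

We have determined the phonon anomalies which the electric fields of domain walls can produce in \textit{1T}-TaS$_2$, provided that the walls have a nonnegative real permittivity. Their disappearance can only soften and narrow a resonance, by an amount limited by the oscillator strength. This matches the signs, the hysteresis and the absence of the effect in weak modes, with no change of the force constants.

For a single narrow line, Eq.~(\ref{eq:crit}) is necessary and sufficient for such an origin. For uniform walls the complex shift is given by Eqs.~(\ref{eq:fano}) and (\ref{eq:iso}), and the reported conductivities make this simplest model an unlikely explanation of the whole effect. What remains is to fit the complex dielectric function near 208~cm$^{-1}$ on both branches of the loop at one temperature, allowing for asymmetry. A violation of Eq.~(\ref{eq:crit}) would exclude all of the textures considered here, and Eqs.~(\ref{eq:intr}) and (\ref{eq:intr2}) would quantify the intrinsic shift in the cases to which they apply.

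\end{document}
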